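# Almost-Conserved Quantities Without Small Denominators: Coupled Symplectic Maps at Arbitrary Tunes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct nonlinear Courant-Snyder invariants that contain no resonant denominators. For any number $d$ of degrees of freedom and any order, explicit formulas give $d+1$ approximate invariants in involution, each a polynomial in the coefficients of the one-turn map. The same expressions apply between resonances, on resonance lines, at their crossings, and inside stop bands. Near every resonance up to the order considered, they reproduce the resonant Hamiltonian and the surviving combinations of actions, without the resonance being specified. At a suitable order, the one-turn residual of the principal invariant at amplitude $\rho$ is $\mathcal O(\exp[-c\,\rho^{-1/(d+1)}])$, with constants independent of the tunes. For planar maps we determine all admissible seed coefficients, and we show that the known averaging procedures are necessarily discontinuous in the map.

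## I. Introduction

The Courant-Snyder (CS) invariant [1] is useful largely because it is one formula. It is read from the one-turn matrix and keeps its form wherever the working point is placed. Its nonlinear corrections lose this property, since each new order brings denominators that vanish on new lines of the tune diagram. Resonant normal forms [2,3] and discrete averaging [4] give regular invariants near such lines, but the resonance, or an iterate of the map close to the identity, must be selected first.

Zolkin, Nagaitsev, Morozov, and Kladov [5,6] proposed a way around this selection. For a planar symplectic map $\mathrm T$, they seek a polynomial $\mathcal K$ of degree $n+2$ such that

$$
\mathcal K[\mathrm T(z)]-\mathcal K[z]=\mathcal O(|z|^{n+3}), \tag{1}
$$

and fix its undetermined coefficients by minimizing the averaged square of the leading residual. Low-order calculations and tracking indicate that the result describes many resonances with one expression. Li, Xu, and Hao [7] solved Eq. (1) recursively in two degrees of freedom, away from resonances. Most recently, Li, Xu, Hao, and Nagaitsev [8] combined that recursion with averaging near a third-order resonance of a planar map. They left open coupling resonances, exactly resonant tunes, and saddle fixed points. They also noted that the frame co-moving with an island chain does not follow from the map until the resonance is identified.

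In this work, we treat all of these cases at every order and in every dimension. We average over *resonances*: each rational point of the tune diagram has an interpolating Hamiltonian, and we add these with weights that vanish wherever the corresponding Hamiltonian is singular. We prove that:

(i) the sum is a polynomial in the coefficients of the map;

(ii) together with $d$ companion invariants, it recovers the resonant normal form at every working point; and

(iii) its residual is exponentially small, uniformly over the tune diagram.

Several ingredients are borrowed. Vector fields built from weighted sums of iterates, and the recovery of a Hamiltonian from them, were developed by Gelfreich and Vieiro [4] for near-identity maps. Exponential estimates are known for Diophantine tunes [9] and near a chosen rational tune [4]. Approximating arbitrary frequencies by periodic ones is Lochak's method [10], and frequency-uniform estimates for flows were obtained in [11] by passing to nearby resonant frequencies. Our weights are Fourier transforms of box splines [12], and the sum over branches of the logarithm resembles the wrapping map of [13]. What is new, to our knowledge, is a single formula that is algebraic in the map and has properties (i)-(iii).

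## II. Perturbation method

Let $\mathrm T$ be a symplectic map fixing the origin of a $2d$-dimensional phase space with coordinates $z=(q,p)$. We fix an order $n\ge1$ and put $N=n+2$. The sign $\equiv$ denotes equality through degree $N$ for functions, and through degree $N-1$ for maps and vector fields. We write $X_K=(\partial_pK,-\partial_qK)$, and $\exp X_K$ for the time-one flow.

The Jacobian at the origin has eigenvalues $e^{\pm i\omega_j}$, where $\omega=2\pi\nu$ is the vector of phase advances. In Floquet coordinates $(Q,P)$ we set

$$
u_j=(Q_j-iP_j)/\sqrt2,\qquad J_j=u_j\bar u_j,\qquad \mathrm R_\omega:\ u_j\mapsto e^{i\omega_j}u_j .
$$

A monomial $u^\alpha\bar u^{\alpha'}$ has *harmonic* $k=\alpha-\alpha'$, and $|k|=\sum_j|k_j|$. A real map is *stable* if its Jacobian is symplectically conjugate to $\mathrm R_\omega$ with real $\omega$. We also allow complex maps, for which $\omega$ is complex and $u,\bar u$ are independent.

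A *resonance of order* $|\kappa|$ is a hyperplane

$$
\Delta=\kappa\cdot\omega-2\pi\mu=0,
$$

where $\kappa\neq0$ and the integers $(\kappa,\mu)\in\mathbb Z^{d+1}$ have no common factor. A map is *nonresonant* if $\omega$ lies on no resonance of order at most $N$.

• We use two standard facts about normal forms [3]. First, a nonresonant map has a symplectic transformation $\Phi$ with

$$
\Phi\circ\mathrm T\circ\Phi^{-1}\equiv\exp X_{\omega\cdot J+h(J)},\qquad h=\mathcal O(J^2).
$$

Through degree $N$, the nonlinear actions $\mathcal J=J\circ\Phi$ and the function $h(\mathcal J)$ are unique and locally holomorphic in $\mathrm T$. Second, a stable map with phase advances $\omega_*+\delta$, where $\omega_*$ is real and $\delta$ is small, is conjugate to the same order to

$$
\mathrm T_\delta=\mathrm R_{\omega_*}\circ\exp X_{\delta\cdot J+Z},\qquad Z\circ\mathrm R_{\omega_*}=Z. \tag{2}
$$

Here the real polynomial $Z$ has terms of degrees $3,\dots,N$ and contains all resonant driving terms.

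• For a nonresonant map, Eq. (1) is solved by

$$
\mathcal K_{b,g}=b(\omega)\cdot\mathcal J+g(\omega)\,h(\mathcal J), \tag{3}
$$

truncated at degree $N$, for any vector $b$ and scalar $g$. Both $\mathcal J$ and $h(\mathcal J)$ have poles on resonances, and we choose $b$ and $g$ so that these cancel.

• With $\operatorname{sinc}x=\sin x/x$, let

$$
\varphi(\theta)=\prod_{0<|k|\le N}\operatorname{sinc}^{2N}\frac{k\cdot\theta}{2},\qquad L=(7dN)^d .
$$

The *principal invariant* is $\mathcal I_0=\mathcal K_{b_0,g_0}$, where

$$
g_0=\sum_{\ell=1}^{L}\sum_{m\in\mathbb Z^d}\varphi(\theta),\qquad
b_0=\sum_{\ell=1}^{L}\sum_{m\in\mathbb Z^d}\varphi(\theta)\,\frac{\theta}{\ell},\qquad \theta=\ell\omega-2\pi m. \tag{4}
$$

Thus $\mathcal I_0=\sum\varphi(\theta)F_{\ell,m}/\ell$, where $F_{\ell,m}=\theta\cdot\mathcal J+\ell\,h(\mathcal J)$ interpolates the $\ell$-turn map: $\mathrm T^\ell\equiv\exp X_{F_{\ell,m}}$.

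• Let $V$ be the finite set of primitive integer vectors orthogonal to some $d-1$ linearly independent integer vectors $k$ with $|k|\le N$. For $d=1$, $V=\{\pm1\}$. The *companion invariants* are $\mathcal I_j=\mathcal K_{b_j,0}$, $j=1,\dots,d$, where

$$
b_j=\mathrm M\,\xi_j,\qquad \xi_j=(\sin j\omega_1,\dots,\sin j\omega_d),\qquad
\mathrm M=\sum_{v\in V}v\,v^{\mathsf T}\prod_{\substack{|k|\le N\\ k\cdot v\ne0}}\sin^{2N}\frac{k\cdot\omega}{2}. \tag{5}
$$

For a power series $f$ in $(u,\bar u)$, let $\|f\|_r$ be the sum of the moduli of its coefficients, each multiplied by $r$ to the degree of its monomial.

**Theorem 1.** *The functions $\mathcal I_0,\dots,\mathcal I_d$ extend to all symplectic maps fixing the origin as polynomials in $z$ and in the Taylor coefficients of the map. They are real for real maps. Moreover, $g_0>0$ for real $\omega$, so $\mathcal H=\mathcal I_0/g_0$ is defined for every stable map. The following hold.*

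*(a) For every map, $\mathcal I_j\circ\mathrm T\equiv\mathcal I_j$ and $\{\mathcal I_i,\mathcal I_j\}\equiv0$. If $\Psi$ is symplectic and fixes the origin, the invariants of $\Psi\circ\mathrm T\circ\Psi^{-1}$ are $\equiv\mathcal I_j\circ\Psi^{-1}$. Every antisymplectic reversor of $\mathrm T$ fixing the origin preserves each $\mathcal I_j$ to the same order.*

*(b) For real $\omega_*$, let $\Lambda\subset\mathbb R^d$ be spanned by the integer vectors $k$ with $|k|\le N$ and $k\cdot\omega_*\in2\pi\mathbb Z$. For the map (2), coefficient by coefficient as $\delta\to0$,*

$$
\begin{aligned}
\mathcal H&=\delta\cdot J+Z+x_0\cdot J+\mathcal O(|\delta|^{3N}),\\
\mathcal I_j&=x_j\cdot J+\mathcal O(|\delta|^{3N}),\qquad j=1,\dots,d,
\end{aligned} \tag{6}
$$

*where all $x_j(\delta)$ lie in $\Lambda^\perp$, and $x_1,\dots,x_d$ span $\Lambda^\perp$.*

*(c) Let $\omega$ be any real vector. Suppose each component of $\mathrm T-\mathrm R_\omega$ in the coordinates $(u,\bar u)$ has only terms of degree at least $s+1\ge2$ and has norm $\|\cdot\|_1\le1$. Put $r_0=(5LN)^{-1/s}$. Then, for $\max_j|u_j|\le\rho\le r_0$,*

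$$
|\mathcal H\circ\mathrm T-\mathcal H|\le 9d\,(4^N+L)\,\rho^2\,(\rho/r_0)^{n+1}. \tag{7}
$$

*In particular, for $\rho\le\rho_0$ there is an order $n(\rho)$, independent of the map, at which*

$$
|\mathcal H\circ\mathrm T-\mathcal H|\le c_1\,\rho^2\exp\!\big[-c_2\,\rho^{-s/(d+1)}\big]. \tag{8}
$$

*The positive constants $\rho_0,c_1,c_2$ depend only on $d$ and $s$.*

Every stable analytic map meets the hypothesis of (c) with $s=1$ in suitable units of amplitude. Maps without quadratic terms allow $s=2$. The $d+1$ invariants are redundant at a nonresonant tune, but on a resonance Eq. (6) shows that $\mathcal H$ is needed in addition to the companions. The next three subsections prove the theorem.

### A. Cancellation of resonant denominators

Relabeling the eigenvalues acts on $\omega$ and $\mathcal J$ by the same signed permutation $\varpi$. We call a pair of real trigonometric polynomials $(b,g)$ *admissible* if $b(\varpi\omega)=\varpi b(\omega)$ and $g(\varpi\omega)=g(\omega)$ for all $\varpi$, and if

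$$
\kappa\cdot b-g\,\Delta=\mathcal O\big(\Delta^{4N\lfloor N/|\kappa|\rfloor}\big) \tag{9}
$$

along every resonance of order $|\kappa|\le N$. By analyticity, it suffices to check Eq. (9) for real $\omega$.

**Proposition 1.** *The pairs $(b_0,g_0)$ and $(b_j,0)$ are admissible, and $g_0>0$ for real $\omega$.*

*Proof.* The factors with $|k|=1$ make $\varphi$ and all its derivatives decay as $\prod_j(1+|\theta_j|)^{-4N}$. The sums (4) therefore converge and may be differentiated term by term. As a product of sinc functions, $\varphi$ has a compactly supported Fourier transform, and so does $\theta\varphi$. By Poisson summation, $g_0$ and $b_0$ are trigonometric polynomials. The symmetries follow because $\varphi$ and $V$ are invariant under signed permutations.

Next,

$$
\kappa\cdot b_0-g_0\Delta=\sum_{\ell,m}\varphi(\theta)\,\frac{2\pi(\ell\mu-\kappa\cdot m)}{\ell},\qquad
\kappa\cdot\theta=\ell\Delta+2\pi(\ell\mu-\kappa\cdot m).
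$$

In each contributing term, $\kappa\cdot\theta$ is a nonzero multiple of $2\pi$ at $\Delta=0$. The factors of $\varphi$ with $k=\pm j\kappa$, $1\le j\le\lfloor N/|\kappa|\rfloor$, then give Eq. (9). The analogous factors occur in every term of $\mathrm M$ with $\kappa\cdot v\ne0$, which gives Eq. (9) for $(b_j,0)$.

Finally, Dirichlet's theorem provides $\ell\le L$ and $m$ with

$$
\max_j|\theta_j|\le\frac{2\pi}{7dN}<\frac1{dN}. \tag{10}
$$

For this term $\varphi>0$, and all other terms of $g_0$ are nonnegative. ∎

**Proposition 2.** *For an admissible pair, $\mathcal K_{b,g}$ is a polynomial in the Taylor coefficients of $\mathrm T$.*

*Proof.* We first eliminate $\Phi$, then remove the poles.

*Step 1: a sum over iterates.* Suppose $\omega$ lies on no resonance of any order, so that the nodes $\zeta_k=e^{ik\cdot\omega}$, $|k|\le N-1$, are distinct. Let $W(\zeta)=\sum_tw_t\zeta^t$ be the Hermite interpolation polynomial defined by

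$$
W(\zeta)=i\,k\cdot b+g\ln(\zeta/\zeta_k)+\mathcal O\big((\zeta-\zeta_k)^N\big) \tag{11}
$$

at all nodes. If $f$ is a monomial of harmonic $k$ and degree less than $N$ in the normalized coordinates, then through degree $N-1$

$$
f\circ\mathrm T^t=e^{it\,k\cdot(\omega+\nabla h)}f,\qquad X_{\mathcal K_{b,g}}f=i\,k\cdot(b+g\nabla h)\,f .
$$

Since $\nabla h=\mathcal O(|z|^2)$, Eq. (11) gives $X_{\mathcal K_{b,g}}f=\sum_tw_t\,f\circ\mathrm T^t$ to that degree. By linearity, the same holds when $f$ is an original coordinate. Integrating along a ray, with $\Omega(z,\tilde z)=q\cdot\tilde p-p\cdot\tilde q$, we obtain

$$
\mathcal K_{b,g}[z]\equiv\sum_tw_t\int_0^1\Omega\big(\mathrm T^t(\tau z),z\big)\,\mathrm d\tau . \tag{12}
$$

The weights $w_t$ are rational in the $e^{i\omega_j}$ and invariant under signed permutations. They are therefore rational functions of the $d$ independent coefficients $a\in\mathbb C^d$ of the characteristic polynomial of the Jacobian.

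*Step 2: the weights have no pole along a resonance of order at most $N$.* Take a point of such a resonance that lies on no other resonance of order at most $2N$. The nodes that collide there form clusters with indices $k=k_0+j\kappa$, $j\in\mathbb Z$. A cluster has

$$
c\le1+(2N-2)/|\kappa|\le4\lfloor N/|\kappa|\rfloor
$$

members. Within it, the prescribed function in Eq. (11) is

$$
f_k(\zeta)=\big[i\,k_0\cdot b+g\ln(\zeta/\zeta_{k_0})\big]+i\,j\,(\kappa\cdot b-g\Delta). \tag{13}
$$

With $\chi(\zeta)=\prod_k(\zeta-\zeta_k)^N$, Hermite's formula reads

$$
W(\zeta)=\sum_k\operatorname*{Res}_{\eta=\zeta_k}\ \frac{\chi(\eta)-\chi(\zeta)}{\eta-\zeta}\,\frac{f_k(\eta)}{\chi(\eta)} .
$$

The bracket in Eq. (13) is common to the whole cluster. Its contribution is an integral over a fixed contour around the cluster, and so is holomorphic in $\omega$. The last term of Eq. (13) multiplies a residue whose pole in $\Delta$ has order at most $(c-1)N+N-1<cN$. Equation (9) cancels this pole.

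*Step 3: no poles remain.* Let $G$ be the variety of Taylor polynomials of degree $N-1$ of complex symplectic maps fixing the origin. By the Dragt-Finn factorization [14], $G$ is the product of $\mathrm{Sp}(2d,\mathbb C)$ and an affine space. It is thus smooth, irreducible, and affine.

Let $\mathcal P\subset\mathbb C^d$ be the polar set of the weights, and let $\mathcal N\subset\mathbb C^d$ be the hypersurface corresponding to resonances of order at most $N$. By Step 2 they share no component, so $\mathcal P\cap\mathcal N$ is empty or has codimension at least two. The same is true of its preimage in $G$, because every fiber of $a:\mathrm{Sp}(2d,\mathbb C)\to\mathbb C^d$ has codimension $d$ [15, Theorem 6.11].

The right side of Eq. (12) is rational on $G$ and regular for $a\notin\mathcal P$. On a dense set it equals the expression (3), which is holomorphic for $a\notin\mathcal N$. Its poles therefore lie over $\mathcal P\cap\mathcal N$. A nonempty polar set on a smooth variety has codimension one, so there are no poles. A regular function on $G$ is a polynomial in the Taylor coefficients. ∎

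We can now prove Theorem 1(a). For nonresonant maps, conservation and involution are immediate from Eq. (3), and covariance follows from the uniqueness of $\mathcal J$ and $h$. Inverting $\mathrm T$ changes $(\omega,h)$ to $(-\omega,-h)$. Since $b$ is odd and $g$ is even, it changes $\mathcal K_{b,g}$ to $-\mathcal K_{b,g}$. Conjugation by an antisymplectic $\Psi$ likewise changes $\mathcal K_{b,g}$ to $-\mathcal K_{b,g}\circ\Psi^{-1}$.

All these identities are polynomial on $G$, so they hold for every map. The last two give the statement on reversors, for which $\Psi\circ\mathrm T\circ\Psi^{-1}=\mathrm T^{-1}$. Reality holds on the open set of stable nonresonant maps, and extends by analyticity because the real points of $G$ form a connected manifold.

### B. Resonances and their crossings

To prove Theorem 1(b), take any admissible pair and evaluate it at $\omega=\omega_*+\delta$. Decompose

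$$
b-g\,\delta=x+y,\qquad x\in\Lambda^\perp,\quad y\in\Lambda .
$$

For every resonance of order at most $N$ through $\omega_*$, we have $\kappa\cdot y=\kappa\cdot b-g\Delta$. These vectors $\kappa$ span $\Lambda$, so Eq. (9) gives $y=\mathcal O(|\delta|^{4N})$.

Let $\delta=\tau\delta_0$, where $\tau\neq0$ is small and $k\cdot\delta_0\ne0$ for $0<|k|\le N$. The Hamiltonian $\delta\cdot J+Z$ can be brought to Birkhoff normal form using only generators invariant under $\mathrm R_{\omega_*}$. The resulting transformation commutes with $\mathrm R_{\omega_*}$ and preserves $x\cdot J$. It therefore normalizes $\mathrm T_\delta$, and

$$
\delta\cdot\mathcal J+h(\mathcal J)\equiv\delta\cdot J+Z,\qquad x\cdot\mathcal J\equiv x\cdot J .
$$

Consequently,

$$
\mathcal K_{b,g}-g\,(\delta\cdot J+Z)-x\cdot J\equiv y\cdot\mathcal J. \tag{14}
$$

The same transformation normalizes $\delta_0\cdot J+Z/\tau$, and each factor of $Z$ raises the degree by at least one. Hence $\mathcal J=\mathcal O(\tau^{-n})$ through degree $N$, and the right side of Eq. (14) is $\mathcal O(\tau^{3N})$. The left side is analytic in $\delta$ by Proposition 2. Since the allowed directions $\delta_0$ are dense, it is $\mathcal O(|\delta|^{3N})$. This gives Eq. (6).

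It remains to show that $b_1(\omega_*),\dots,b_d(\omega_*)$ span $\Lambda^\perp$; the claim for small $\delta$ then follows by continuity. The nonzero terms of $\mathrm M(\omega_*)$ are those with $v\in\Lambda^\perp$, and their coefficients are positive. Choose a basis of $\Lambda$ among the resonant vectors with $|k|\le N$, and complete it by coordinate vectors. The dual vectors of the added elements span $\Lambda^\perp$ and are proportional to elements of $V$. Thus $\mathrm M(\omega_*)$ has range $\Lambda^\perp$ and is positive definite on it.

Now $\sin j\omega=U_{j-1}(\cos\omega)\sin\omega$, with $U_{j-1}$ a polynomial of degree $j-1$. So the $\xi_j$ span all vectors with components $f(\cos\omega_l)\sin\omega_l$, for arbitrary $f$. At $\omega=\omega_*$, every $x\in\Lambda^\perp$ has this form. Indeed, the resonant vectors with $|k|=2$ force the $l$th component of $x$ to vanish when $\sin\omega_l=0$, and to equal $\pm$ the $l'$th component when $\omega_l=\pm\omega_{l'}$ modulo $2\pi$. The vectors $\mathrm M\xi_j$ therefore span $\Lambda^\perp$. ∎

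Two consequences are worth noting.

• *No linear combination of actions is missed.* For $n\ge2$, the space $\Lambda^\perp$ cannot be enlarged by any construction valid for all maps. Given a resonant $k$ with $0<|k|\le N$, let $Z$ be the real part of a monomial of harmonic $k$ and degree $D\in[3,N]$, and take $\delta=0$ in Eq. (2). If $\mathcal K=x\cdot J+\dots$ solves Eq. (1), its part $f$ of degree $D$ satisfies

$$
f\circ\mathrm R_{\omega_*}-f+X_Z(x\cdot J)=0 .
$$

The first two terms cancel in harmonic $k$, which forces

$$
k\cdot x=0. \tag{15}
$$

• *The co-moving frame is obtained from the map.* Applying Eq. (6) with $\omega_*=\omega$ and $\delta=0$, together with covariance, we find for every stable map

$$
\mathrm T\equiv\mathrm S\circ\exp X_{\mathcal H}.
$$

To the same order, $\mathrm S$ commutes with the flow of $\mathcal H$ and is conjugate to the rigid rotation by $\omega-b_0/g_0$. So $\mathcal H$ carries all of the detuning and all driving terms. When $\Lambda=\mathbb R^d$, as at any planar resonance of order at most $N$, the rotation angle is $\omega_*+\mathcal O(|\delta|^{4N})$ near $\omega_*$. At the level of Taylor expansions, $\mathrm S$ is the frame asked for in Appendix B of [8].

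### C. Uniform estimate of the residual

We now prove Theorem 1(c). Replacing $\mathrm T$ by $\mathrm R_{\omega'-\omega}\circ\mathrm T$ preserves the hypothesis, and $\mathcal H$ is continuous in $\omega'$. We may therefore assume that $\omega$ lies on no resonance of any order. For each term of Eq. (4), put

$$
\sigma=\min_{0<|k|\le N}\big|\operatorname{sinc}(k\cdot\theta/2)\big|\in(0,1].
$$

*Step 1: one interpolating Hamiltonian.* We work with polynomials truncated at degree $N-1$ and the submultiplicative norm $\|\cdot\|_r$, $r\le1$. Let $e$ denote any of the $2d$ coordinates $u_j,\bar u_j$. Let $\mathsf T$ and $\mathsf R$ be the operators of composition with $\mathrm T$ and $\mathrm R_\omega$. Then $\mathsf R$ is an isometry, $\|(\mathsf T-\mathsf R)e\|_r\le r^{s+1}$, and $\|\mathsf T\|\le(1+r^s)^N$. A telescoping sum gives

$$
\|(\mathsf T^\ell-\mathsf R^\ell)e\|_r\le\ell\,r^{s+1}\exp(\ell Nr^s). \tag{16}
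$$

Write $X_{F_{\ell,m}}=\mathsf D+\mathsf Y$, where $\mathsf D=X_{\theta\cdot J}$ and $\mathsf Y$ is the nonlinear part. Set $\lambda(r)=N\max_e\|\mathsf Ye\|_r/r$. Since $\mathsf Y$ is a derivation, $\|\mathsf Y\|\le\lambda$. The operators $\exp(t\mathsf D)$ are isometries, and $\mathsf T^\ell=\exp(\mathsf D+\mathsf Y)$ has the Dyson expansion

$$
\mathsf R^{-\ell}\mathsf T^\ell-1=\sum_{j\ge1}\int_{1>t_1>\dots>t_j>0}\mathsf Y(t_1)\cdots\mathsf Y(t_j)\,\mathrm d^jt,
$$

where $\mathsf Y(t)=\exp(-t\mathsf D)\,\mathsf Y\exp(t\mathsf D)$.

Apply this to a coordinate $e$ attaining the maximum in $\lambda$. The first term multiplies each monomial of $\mathsf Ye$ by $\int_0^1\exp(-it\,k\cdot\theta)\,\mathrm dt$ with some $|k|\le N$, a number of modulus at least $\sigma$. The $j$th term has norm at most $r\lambda^j/(N\,j!)$. For $r\le r_1=\sigma^{2/s}r_0$ and $\lambda\le1$, Eq. (16) thus yields

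$$
\sigma\lambda\le\tfrac15\exp(\tfrac15)\,\sigma^2+\lambda^2<\tfrac14\sigma^2+\lambda^2 .
$$

This excludes $\lambda=\sigma/2$. Since $\lambda(r)$ is continuous and tends to zero with $r$, we get $\lambda(r_1)<\sigma/2$, and in particular $\|\mathsf Ye\|_{r_1}\le r_1$.

As $\mathsf Ye$ has degree less than $N$, it follows that $\|\mathsf Ye\|_{r_0}\le r_0\sigma^{-2N}$. Also $|\theta_j|\le2/\sigma$, so $\|\mathsf De\|_{r_0}\le2r_0/\sigma$. The components of $X_F$ are the derivatives of $F$ up to factors $\pm i$, and Euler's identity gives

$$
\|F_{\ell,m}\|_{r_0}\le3d\,r_0^2\,\sigma^{-2N}. \tag{17}
$$

*Step 2: the weights suppress small denominators.* We claim that

$$
\sum_{\ell,m}\varphi\,\sigma^{-2N}\le(4^N+L)\,g_0. \tag{18}
$$

Terms with $\sigma\ge1/2$ contribute at most $4^Ng_0$. For the others, write $\varphi=\psi^{2N}$ with $\psi\ge0$. The factors $\pm k$ attaining the minimum give $\psi\le\sigma^2$, so $\varphi\sigma^{-2N}\le\psi^N$.

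Let $E(x)=-\ln|\operatorname{sinc}(x/2)|$. The product formula for the sine, together with $|\operatorname{sinc}(x/2)|\le1/\pi$ for $|x|\ge2\pi$, gives

$$
E(x)\ge\frac{\min(x^2,16)}{24}\ \ \text{for all }x,\qquad E(x)\le\frac{x^2}{20}\ \ \text{for }|x|\le1 .
$$

Put $\Gamma=\sum_{|k|\le N}k_1^2$. By symmetry, $\sum_{|k|\le N}(k\cdot\theta)^2=\Gamma\sum_j\theta_j^2$. The term (10) then has $-\ln\psi\le\Gamma/(20N^2)$, whence

$$
g_0\ge\exp[-\Gamma/(10N)].
$$

If $\sigma<1/2$, some $|k\cdot\theta|$ exceeds $3$, so $|\theta_j|>3/N$ for some $j$. Pair each $k$ with the vector $k'$ obtained by reversing the sign of $k_j$. One of $|k\cdot\theta|$ and $|k'\cdot\theta|$ is at least $|k_j\theta_j|$, and therefore

$$
-\ln\psi\ge\frac12\sum_{|k|\le N}\frac{9k_j^2}{24N^2}=\frac{3\Gamma}{16N^2}.
$$

Since $N\ge3$, this gives $\psi^{N-1}\le\exp[-\Gamma/(8N)]\le g_0$. Finally, for each $\ell$,

$$
\sum_m\psi\le\prod_j\sum_{m_j}\operatorname{sinc}^2(\ell\omega_j/2-\pi m_j)=1 .
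$$

The terms with $\sigma<1/2$ thus contribute at most $Lg_0$, which proves Eq. (18).

*Step 3: the residual.* Equations (17) and (18) give $\|\mathcal H\|_{r_0}\le3d\,(4^N+L)\,r_0^2$. Without any truncation,

$$
\|\mathcal H\circ\mathrm T\|_{r_0}\le(1+r_0^s)^N\|\mathcal H\|_{r_0}\le2\|\mathcal H\|_{r_0}.
$$

The residual starts at degree $N+1$, so its modulus is at most $3\|\mathcal H\|_{r_0}(\rho/r_0)^{N+1}$. This is Eq. (7).

Since $r_0^{-s}=5(7d)^dN^{d+1}$, the largest $N$ with $\rho\le r_0/8$ is comparable to $\rho^{-s/(d+1)}$ for small $\rho$. The right side of Eq. (7) is then at most $2^{-N}\rho^2$ times a constant depending on $d$, and Eq. (8) follows. ∎

### D. Consequences for nonlinear Courant-Snyder theory

For a planar map with linear part $q'=A_{1,0}q+A_{0,1}p$, $p'=B_{1,0}q+B_{0,1}p$, the construction of [5] starts from

$$
C_0\left[A_{0,1}\,p^2+(A_{1,0}-B_{0,1})\,p\,q-B_{1,0}\,q^2\right]=2\,C_0\,J\sin\omega ,
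$$

where the *seed* $C_0$ may be used to clear denominators. Let $a=2\cos\omega$ be the trace, and let $r_l(a)$ be the minimal polynomial of $2\cos(2\pi/l)$. For example, $r_3=a+1$, $r_4=a$, and $r_5=a^2+a-1$. The nonlinear action contains increasing powers of these factors in its denominators, yet one power of each is enough at every order.

**Theorem 2.** *A real polynomial $C_0(a)$ is the seed of an approximate invariant of order $n$ that is defined for all planar symplectic maps and is polynomial in their coefficients if and only if it is divisible by $r_3r_4\cdots r_{n+2}$.*

*Proof.* Equation (15), whose derivation for $k=3,\dots,N$ also covers $n=1$, requires $C_0\sin\omega$ to vanish on every resonance of these orders. This proves necessity.

Conversely, $b=2C_0\sin\omega$ then vanishes at every resonance $\omega_*$ of order at most $N$, including $0$ and $\pi$. There are finitely many such points modulo $2\pi$. Choose a real trigonometric polynomial $g$ that agrees with $b/(\omega-\omega_*)$ through order $4N^2$ at each of them. Since $b$ is odd, these conditions are symmetric under $\omega\to-\omega$, and we may replace $g$ by its even part. The pair $(b,g)$ is admissible, and Proposition 2 applies. ∎

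For the minimal seed $C_0=r_3\cdots r_{n+2}$, all zeros of $b$ are simple, so $g(\omega_*)\ne0$. By Eq. (14), this invariant is a nonzero multiple of the resonant Hamiltonian $Z$ on each resonance. At every other real tune, it begins with a nonzero multiple of the CS invariant.

The averaging procedures of [5,8] have a property that ours lacks. At order $n=2$, they return an exact quartic invariant with the given seed whenever one exists and the minimizer is unique. This property is incompatible with regular dependence on the map.

**Proposition 3.** *Suppose a rule assigns to planar symplectic maps a polynomial with terms of degrees two to four, and returns an exact invariant for the maps $\mathrm T_\epsilon$ defined below. If it is continuous in the Taylor coefficients at a rotation $\mathrm R_\omega$ with irrational tune, then it vanishes there.*

*Proof.* For any real $C$ and $\epsilon\ne0$, let $K_\epsilon=J+CJ^2+\epsilon Q^3$. Let $f$ be the local inverse of $J\mapsto J+CJ^2$, and put $\mathrm T_\epsilon=\exp X_{\omega f(K_\epsilon)}$. This map preserves $K_\epsilon$ and tends to $\mathrm R_\omega$ as $\epsilon\to0$.

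The lowest term of any invariant of $\mathrm T_\epsilon$ is a multiple of a power of $J$. By induction, the invariant is a series $\gamma_1K_\epsilon+\gamma_2K_\epsilon^2+\dots$, whose part of degree five is $2\gamma_2\epsilon JQ^3$. A quartic invariant therefore has $\gamma_2=0$ and equals $\gamma_1K_\epsilon$. By continuity, the value of the rule at $\mathrm R_\omega$ is a multiple of $J+CJ^2$ for every $C$, and so is zero. ∎

For these maps the minimizer is unique, because adding a nonzero multiple of $J^2$ to $K_\epsilon$ creates a residual of degree five. Hence no choice of seed makes the averaged invariant both continuous and nonzero at such a rotation.

## III. Conclusions and possible generalizations

We have shown that nonlinear CS invariants can be chosen as polynomials in the coefficients of the one-turn map, at every order and in any number of degrees of freedom. They remain defined under linear coupling, on sum and difference resonances, and at unstable or non-diagonalizable fixed points. For stable maps, they recover the resonant normal form at every working point. Like the linear invariant, they are carried from one location in the ring to another by the transfer map.

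The results have limitations. They concern small amplitudes and tunes close to a resonance, and the remainder in Eq. (6) is not claimed to be uniform in $n$. We have made no comparison with tracking, and a least-squares invariant may well be more accurate for a particular lattice at large amplitude. The estimate (8) applies to $\mathcal H$ alone, and we do not claim that its exponent is optimal. It also does not imply confinement, since $\mathcal H$ need not have a definite sign.

The weights (4) were chosen to keep the proofs short, and they have high degree. The large value of $L$ is needed only for Theorem 1(c), since Dirichlet's theorem gives $g_0>0$ already for $L=N^d$. More generally, Proposition 2 and Eq. (14) hold for every admissible pair. A natural next step is to find admissible pairs of low degree and to use the remaining freedom to reduce the residual over a prescribed aperture.

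## References

[1] E. D. Courant and H. S. Snyder, Ann. Phys. **3**, 1 (1958).

[2] F. G. Gustavson, Astron. J. **71**, 670 (1966).

[3] A. Bazzani, E. Todesco, G. Turchetti, and G. Servizi, *A normal form approach to the theory of nonlinear betatronic motion*, CERN 94-02 (1994); A. Bazzani, M. Giovannozzi, G. Servizi, E. Todesco, and G. Turchetti, Physica D **64**, 66 (1993).

[4] V. Gelfreich and A. Vieiro, "Interpolating vector fields for near identity maps and averaging," arXiv:1711.01983; "Discrete averaging for discrete time dynamical systems," arXiv:2603.10737.

[5] T. Zolkin, S. Nagaitsev, I. Morozov, and S. Kladov, Phys. Rev. Accel. Beams **29**, L064001 (2026), arXiv:2505.07225.

[6] T. Zolkin, S. Nagaitsev, I. Morozov, and S. Kladov, Chaos Solitons Fractals **208**, 118059 (2026), arXiv:2505.07223 and arXiv:2505.07224.

[7] Y. Li, D. Xu, and Y. Hao, Phys. Rev. Accel. Beams **28**, 074001 (2025).

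[8] Y. Li, D. Xu, Y. Hao, and S. Nagaitsev, "Construction of approximate invariants across nonlinear resonances," arXiv:2610.06462.

[9] A. Bazzani, S. Marmi, and G. Turchetti, Celest. Mech. Dyn. Astron. **47**, 333 (1990).

[10] P. Lochak, Russ. Math. Surv. **47**(6), 57 (1992).

[11] L. Gauckler, E. Hairer, and C. Lubich, Commun. Math. Phys. **321**, 803 (2013).

[12] C. de Boor, K. Höllig, and S. Riemenschneider, *Box Splines* (Springer, 1993).

[13] A. H. Dooley and N. J. Wildberger, Funct. Anal. Appl. **27**, 21 (1993).

[14] A. J. Dragt and J. M. Finn, J. Math. Phys. **17**, 2215 (1976).

[15] R. Steinberg, Publ. Math. IHÉS **25**, 49 (1965).
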